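\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\SL}{SL}

\title[Super cluster structures on super Grassmannians]{On super cluster structures for arbitrary super Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct super cluster structures on super Grassmannians of all dimensions. Previously they were known only for $2|0$-planes in $n|1$-space. For $r$-planes in $n|m$-space, $2\le r\le n-2$, we lift every seed of the classical Grassmannian cluster algebra without inverting the frozen variables. This confirms a conjecture of Shemyakova and Voronov. The Laurent phenomenon holds, and the universally Laurent elements form the homogeneous coordinate ring. For $r|s$-planes we show that, with the frozen variables inverted, all Berezinian minors and all odd ``wrong'' minors belong to one connected system of super clusters, which lifts every seed of $G_r(n)\times G_s(m)$. Its exchange relations are the classical ones and the super Pl\"ucker relations for $2|0$-, $0|2$- and $1|1$-planes. As a consequence, these short relations generate all relations between super Pl\"ucker coordinates.
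\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homogeneous coordinate ring of the Grassmannian $G_r(n)$ is a cluster algebra (Scott~\cite{Sc}). The Pl\"ucker coordinates are among its variables, and the three-term Pl\"ucker relations are among its exchange relations. It is a natural test case for any superanalog of cluster algebras.

Several such analogs have been proposed. In the version of Ovsienko~\cite{Ov} and Ovsienko--Shapiro~\cite{OvS} the odd variables do not mutate. Li--Mixco--Ransingh--Srivastava~\cite{LMRS} obtain the coordinate ring of $G_2(4|1)$ as a quotient of a cluster superalgebra in their sense. Musiker--Ovenhouse--Zhang~\cite{MOZ} start from the super Ptolemy relation. Our point of departure is the work of Shemyakova and Voronov~\cite{SV}, who introduced Pl\"ucker coordinates and relations for all super Grassmannians $G_{r|s}(n|m)$. They asked for a lifting of the classical cluster structure, with mutations of both even and odd variables, subject to two conditions:
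\begin{itemize}
\item[(C1)] the variables of each extended cluster generate all the others rationally, and their number is the superdimension;
\item[(C2)] a mutation divides by only one cluster variable, and never by a frozen one.
\end{itemize}
They found such a lifting for $G_2(4|1)$ and $G_2(5|1)$, and Shemyakova~\cite{Sh} developed it for $G_2(n|1)$. It is conjectured in~\cite{SV} that the picture extends to all $G_r(n|m)$. It is also asked there whether the rational super Pl\"ucker relations for $r|s$-planes have any cluster meaning. We prove the conjecture and answer the question affirmatively.

Following~\cite{SV}, we call the case $s=0$ ``algebraic''. Here one has to find, over each classical cluster chart, a frame of the tautological bundle which does not degenerate where the frozen variables vanish. If the seed contains a mutable Pl\"ucker coordinate, there is an evident frame, and for $r=2$ nothing more is needed. In general there are infinitely many seeds, they have not been classified, and one cannot count on a Pl\"ucker coordinate being present. Our key observation is that the arrows between the \emph{frozen} vertices stay very simple in all seeds (Lemma~\ref{lm.colors}). This gives a closed formula for a frame over an arbitrary seed in terms of its quiver. The outcome is Theorem~\ref{thm.alg}: a connected exchange graph over the whole classical one, with the Laurent phenomenon.

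In the ``general'' case the even Pl\"ucker coordinates are Berezinians, and a classical cluster variable has many liftings which differ by nilpotents. Each affine chart provides one lifting, and a change of chart alters a whole classical cluster at once. We factor this change into exchanges of one variable at a time, each given by a super Pl\"ucker relation with at most three terms. Among them is a new ``mixed'' mutation, which corrects an even variable by a product of two odd ones. This is Theorem~\ref{thm.gen}. It implies a presentation of the algebra of super Pl\"ucker coordinates by short relations (Corollary~\ref{cor.sft}). That is a second fundamental theorem for $\SL(r|s)$ in the setting of Razzaq--Fioresi--Lled\'o~\cite{RFL}, where such a theorem is proved for $\SL(1|1)$ and conjectured in general.

Two qualifications should be stated at once. Some of our mutations in the algebraic case divide by a monomial in the mutable variables; (C2) holds literally after they are subdivided by rescalings of odd variables. In the general case we lift all seeds when the frozen variables are inverted. When they are not, we lift the seeds that contain a mutable Pl\"ucker coordinate.

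Section~\ref{sec.back} collects the facts that we quote. Section~\ref{sec.alg} treats the algebraic case, and Section~\ref{sec.gen} the general case. In Section~\ref{sec.disc} we compare the results with earlier ones and say what remains open.

\section{Background: Grassmannian cluster algebras and super Pl\"ucker coordinates}\label{sec.back}

We work with algebraic supervarieties over $\CC$; all exchange relations have integer coefficients. We write $[a,b]=\{a,a+1,\dots,b\}$ and $Sab=S\cup\{a,b\}$. Variables that differ by a sign are identified.

\subsection{The classical cluster structure}

Let $A_{r,n}$ be the homogeneous coordinate ring of $G_r(n)$. It is generated by the maximal minors $P_I$ of an $r\times n$ matrix with columns $v_1,\dots,v_n$. Two $r$-sets $I,I'$ are \emph{weakly separated} if there are no cyclically ordered $j_1,j_2,j_3,j_4$ with $j_1,j_3\in I\sm I'$ and $j_2,j_4\in I'\sm I$. For $2\le r\le n-2$ we use the following facts.

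\begin{itemize}
\item[(F1)] $A_{r,n}$ is a cluster algebra with homogeneous cluster variables~\cite{Sc}. Its frozen variables are the $P_I$ with $I$ a cyclic interval, and they are not inverted. For a seed $t$, let $R_t$ be the ring of expressions that are Laurent polynomials in its mutable variables and polynomials in the frozen ones. Then $A_{r,n}\subset R_t$~\cite{FZ1,FZ2}, so $R_t$ is the localization of $A_{r,n}$ at the mutable variables of $t$.

\item[(F2)] Any collection of pairwise weakly separated sets is contained in one of size $r(n-r)+1$, and the minors labeled by a collection of this size are the variables of a seed~\cite{Sc,OPS}. We call these \emph{Pl\"ucker seeds}. In particular, no mutable $P_I$ lies in all Pl\"ucker seeds, since some set is not weakly separated from $I$.

\item[(F3)] Two seeds containing a given variable are joined by mutations that keep it~\cite{CL}. Two Pl\"ucker seeds can be so joined through Pl\"ucker seeds, by three-term Pl\"ucker relations~\cite{OS}.

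\item[(F4)] The \emph{rectangles seed} consists of $P_{[1,r]}$ and the minors
\[
(i,j):=P_{[1,r-i]\cup[r-i+j+1,r+j]}\,,\qquad 1\le i\le r,\quad 1\le j\le n-r\,.
\]
Its quiver has the arrows $(i,j)\to(i,j+1)$, $(i,j)\to(i+1,j)$, $(i+1,j+1)\to(i,j)$ and $P_{[1,r]}\to(1,1)$, those between frozen vertices being omitted~\cite[\S6.7]{FWZ}.
\end{itemize}
For $r\in\{0,1,n-1,n\}$, the ring $A_{r,n}$ is the polynomial ring in the $P_I$. We regard them as the frozen variables of its only seed.

\subsection{Super Pl\"ucker coordinates and short relations}

Let $U$ be an even $r|s\times n|m$ matrix of rank $r|s$, where $r+s>0$. Latin letters label its even columns and Greek letters its odd columns. Such matrices modulo $\SL(r|s)$ form a $\CC^*$-bundle $\widehat G$ over $G_{r|s}(n|m)$, and
\[
\dim\widehat G=r(n-r)+s(m-s)+1\ \big|\ r(m-s)+s(n-r)\,.
\]
From now on $I,K,S$ denote sets of even indices of sizes $r,r-1,r-2$, and $J,H$ denote sets of odd indices of sizes $s,s-1$. The \emph{super Pl\"ucker coordinates} of~\cite{SV} are the rational functions on $\widehat G$
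\begin{align*}
u^{I|J}&=\Ber U^{I|J}, & u^{*I|J}&=\Ber^*U^{I|J}=(u^{I|J})^{-1} &&\text{(even)},\\
u^{K\nu|J}&=\Ber U^{K\nu|J}, & u^{*I|Hb}&=\Ber^*U^{I|Hb} &&\text{(odd)},
\end{align*}
where $\nu\notin J$ and $b\notin I$. Superscripts of $U$ list the chosen columns, and
\[
\Ber Z=\frac{\det(Z_{00}-Z_{01}Z_{11}^{-1}Z_{10})}{\det Z_{11}}\,,\qquad
\Ber^* Z=\frac{\det(Z_{11}-Z_{10}Z_{00}^{-1}Z_{01})}{\det Z_{00}}\,.
\]
Under $U\mapsto gU$, the $u$'s are multiplied by $\Ber g$ and the $u^*$'s by its inverse. Parity reversion interchanges Latin with Greek indices and $u$ with $u^*$. It turns every relation into a \emph{dual} relation.

Fix $J$ and bring the columns $J$ to the odd basis vectors. Up to a common factor, the $u^{\dots|J}$ become ordinary minors of the even rows. Hence there is a homomorphism $x\mapsto x^J$ from $A_{r,n}$ to functions on $\widehat G$ such that $P_I^J=u^{I|J}$. Dually, $y\mapsto y^{*I}$ is defined on $A_{s,m}$ by $P_J^{*I}=u^{*I|J}$. We also get
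\begin{equation}\label{eq.R1}
u^{Sac|J}u^{Sb\nu|J}=u^{Sab|J}u^{Sc\nu|J}+u^{Sbc|J}u^{Sa\nu|J}\,.
\end{equation}
Next fix $K$ and $H$ and omit them from the notation, so that $u^{a|\mu}=u^{Ka|H\mu}$, $u^{*a|b}=u^{*Ka|Hb}$, and so on. Then
\begin{align}
u^{a|\mu}u^{b|\mu}u^{*a|c}&=u^{a|\mu}u^{c|\mu}u^{*a|b}+(u^{b|\mu})^2u^{*b|c}\,,\label{eq.R2}\\
0&=(u^{a|\mu})^2u^{*a|b}+(u^{b|\mu})^2u^{*b|a}\,,\label{eq.R3}\\
u^{a|\nu}u^{b|\mu}&=u^{a|\mu}u^{b|\nu}+(u^{a|\nu})^2u^{\nu|\mu}u^{*a|b}\,.\label{eq.R4}
\end{align}
For $r|s=1|1$ these are relations of~\cite{SV}. To check them in general, use homogeneity to make $U^{Ka|H\mu}$ the identity matrix. Let the columns $b,c,\nu$ have the entries $(x,\eta)$, $(x',\eta')$, $(\xi,y)$ in the last even and the last odd rows. Then
\begin{gather*}
u^{b|\mu}=x,\quad u^{c|\mu}=x',\quad u^{\nu|\mu}=\xi,\quad u^{*a|b}=\eta,\quad u^{*a|c}=\eta',\quad u^{a|\nu}=1/y,\\
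u^{b|\nu}=(xy-\xi\eta)/y^2,\quad u^{*b|c}=(x\eta'-x'\eta)/x^2,\quad u^{*b|a}=-\eta/x^2,
\end{gather*}
and \eqref{eq.R2}--\eqref{eq.R4} follow.

\section{Super cluster structure. ``Algebraic'' case}\label{sec.alg}

In this section $s=0$, $m\ge1$, $2\le r\le n-2$, and $A=A_{r,n}$.

\subsection{Frames and super clusters}

Let $\xi^1,\dots,\xi^m$ be the odd columns of $U$, and let $\cO$ be the algebra of $\SL(r)$-invariant polynomials in the entries of $U$. By polarization and the classical first fundamental theorem, $\cO$ is generated by the determinants of $r$ columns, where odd columns may be repeated. These are the components of the wedge product of the rows. So $\cO$ is the homogeneous coordinate ring of $G_r(n|m)\subset P(\Lambda^r(\CC^{n|m}))$.

Introduce an auxiliary \emph{even} column $\xi=v_{n+1}$, and let $\cM\subset A_{r,n+1}$ consist of the invariants linear in $\xi$. As an $A$-module, $\cM$ is generated by $\theta^K=\det(v_K,\xi)$, and
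\begin{equation}\label{eq.three}
P_{Sac}\,\theta^{Sb}=P_{Sab}\,\theta^{Sc}+P_{Sbc}\,\theta^{Sa}\,.
\end{equation}
Each $\theta\in\cM$ gives $m$ odd elements $\theta(\xi^\mu)\in\cO$. In particular, $\theta^K(\xi^\mu)$ are the odd Pl\"ucker coordinates. An $r$-tuple $\Theta=(\theta_1,\dots,\theta_r)$ in $\cM$ is a system of linear forms in $\xi$. Its determinant lies in $A$ and satisfies
\begin{equation}\label{eq.det}
\det\bigl(\theta_i(v_a)\bigr)_{1\le i\le r,\ a\in I}=P_I\cdot\det\Theta\,.
\end{equation}
We call $\Theta$ a \emph{frame} over a seed $t$ if $\det\Theta$ is, up to sign, a monomial in the mutable variables of $t$. The corresponding \emph{super cluster} consists of the variables of $t$ and the $rm$ odd variables $\theta_i(\xi^\mu)$.

\begin{proposition}\label{pr.laurent}
If $\Theta$ is a frame over $t$, then the localization of $\cO$ at the mutable variables of $t$ is the exterior algebra over $R_t$ on the generators $\theta_i(\xi^\mu)$. Every element of $\cM$ is an $R_t$-linear combination of the $\theta_i$.
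\end{proposition}
\begin{proof}
Invert the mutable variables in the algebra of all polynomials in $U$. Then $\det\Theta$ is invertible, so the $\theta_i(\xi^\mu)$ can replace the entries of the $\xi^\mu$ as free odd generators. They are invariant. Hence an element is invariant exactly when its coefficients are, that is, when they lie in $R_t$. The second claim is Cramer's rule.
\end{proof}

\begin{example}[``marked frames'']
If $P_I$ is a mutable variable of $t$, then $\Theta_I=(\theta^{I\sm a})_{a\in I}$ is a frame, since $\det\Theta_I=\pm P_I^{\,r-1}$ by~\eqref{eq.det}. For $r=2$ this is the marked diagonal of~\cite{SV,Sh}.
\end{example}

Two kinds of mutation are now available. An \emph{even mutation of the first kind} is the classical mutation of $t$ at a variable other than $P_I$, with the frame $\Theta_I$ kept. A \emph{Pl\"ucker odd mutation} applies to a frame containing $\theta^{Sa}$ and $\theta^{Sb}$, and replaces $\theta^{Sb}$ by $\theta^{Sc}$ using~\eqref{eq.three}. We call $Sab$ and $Sac$ the \emph{divisors} of this exchange and $Sbc$ its \emph{multiplier}. It is required that all three minors belong to $t$ and that the divisors be mutable. The determinant is multiplied by $\pm P_{Sac}/P_{Sab}$, so the result is again a frame.

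\subsection{Sorting on arcs}\label{subsec.arcs}

The lemmas of this subsection serve both the algebraic and the general case. The first two hold for all $0\le r\le n$.

Fix $I$. An \emph{arc} is a sequence $\al=[a,b]$ of at most $n$ consecutive residues modulo $n$, possibly empty. Split it into an initial part $\al^0$ and a final part $\al^1$ with $|\al^1|=|I\cap\al|$, and put
\[
I_\al=(I\sm\al)\cup\al^1\,.
\]
Call $[a,b]$ \emph{reduced} if $a\in I$ and $b\notin I$. Deleting from an arc a first element not in $I$, or a last element in $I$, does not change $I_\al$. So every arc can be trimmed to a reduced or empty one. For a reduced arc $\al=[a,b]$, let $\al^-$ be the result of trimming $[a+1,b-1]$. Then $I_{\al^-}=Ka$ and $I_\al=Kb$, where $K=I_\al\cap I_{\al^-}$. We shall use the following remark:
\begin{itemize}
\item[$(*)$] if $[a,b]$ is reduced and $\gamma$ is a subarc of $[a+1,b-1]$, then either $I_\gamma=I$ or $I_\gamma$ is not a cyclic interval.
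\end{itemize}
Indeed, if $\gamma^0$ and $\gamma^1$ are both non-empty, then $a,\gamma^0,\gamma^1,b$ lie alternately inside and outside $I_\gamma$.

\begin{lemma}\label{lm.seed}
The set $I$ and the sets $I_\al$, for all reduced arcs $\al$, label the variables of a Pl\"ucker seed $t(I)$.
\end{lemma}
\begin{proof}
Let $\al=[a,b]$ be reduced. Going around the circle, we meet all elements of $I\sm I_\al$, starting with $a$, and then all elements of $I_\al\sm I$, ending with $b$. So $I_\al\ne I$ and $I_\al$ determines $\al$. This gives $r(n-r)+1$ sets, and by (F2) it remains to prove weak separation.

Suppose that $j_1,j_3\in I_\al\sm I_\be$ and $j_2,j_4\in I_\be\sm I_\al$, with $j_1,j_2,j_3,j_4$ cyclically ordered. The arcs $\al^1$ and $\be^0$ cover $j_1,j_3$ and avoid $j_2,j_4$. The arcs $\al^0$ and $\be^1$ cover $j_2,j_4$ and avoid $j_1,j_3$. Hence each of the four arcs contains exactly one of the points. Say $j_1\in\al^1$ and $j_3\in\be^0$. The point in $\al^0$ immediately precedes $j_1$, and the point in $\be^1$ immediately follows $j_3$. Both are therefore $j_4$, and $j_2$ is not covered, a contradiction.
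\end{proof}

For an arc $[a,b]$ with $a\in I$ and $c=|I\cap[a,b]|$, put
\[
K_{[a,b]}=(I\sm[a,b])\cup[b-c+2,b]\,.
\]
The next lemma is a form of Neville elimination. Compare also the snake moves of Fock and Goncharov~\cite{FG}.

\begin{lemma}\label{lm.ladder}
Let $\al=[a_0,b_0]$ be reduced. For $a_0\le b<b_0$ let
\[
F_b=\{K_{[a,b]}: a\in I\cap[a_0,b]\}\cup\{I\sm a: a\in I\sm[a_0,b]\}\,.
\]
Then $F_{a_0}=\{I\sm a:a\in I\}$, and $F_{b_0-1}$ contains $I_\al\cap I_{\al^-}$. One can pass from $F_{a_0}$ to $F_{b_0-1}$ by exchanges as in~\eqref{eq.three}, all of whose divisors and multipliers are sets $I_\gamma$ with $\gamma$ a subarc of $[a_0,b_0-1]$. Each divisor equals $I$ or is not a cyclic interval.
\end{lemma}
\begin{proof}
The first claims hold because $K_{[a,a]}=I\sm a$ and $K_{[a_0,b_0-1]}=I_\al\sm b_0$. Let $a_0<b<b_0$. If $b\in I$, then $F_b=F_{b-1}$. Let $b\notin I$, and run through $a\in I\cap[a_0,b]$ in increasing order. For the last $a$ we have $K_{[a,b]}=I\sm a=K_{[a,b-1]}$. For any other $a$, let $a'$ be the next element of $I$. Put $e=b-c+1$ and $S=(I\sm[a,b])\cup[e+1,b-1]$. Then $a<e<b$, and
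\begin{gather*}
K_{[a,b-1]}=Se,\qquad K_{[a,b]}=Sb,\qquad K_{[a',b-1]}=Sa,\\
Sae=I_{[a+1,b-1]},\qquad Sab=I_{[a+1,b]},\qquad Seb=I_{[a,b]}\,.
\end{gather*}
The set $Sa$ is still present, so we may exchange $Se$ for $Sb$. The divisors $Sae$ and $Sab$ are covered by $(*)$.
\end{proof}

A \emph{step} replaces an element $a$ of a set by a non-element $a\pm1$ modulo $n$. Any two $r$-sets are joined by steps.

\begin{lemma}\label{lm.steps}
If $2\le r\le n-2$ and $n\ge5$, any two $r$-sets that are not cyclic intervals are joined by steps avoiding cyclic intervals.
\end{lemma}
\begin{proof}
The interval $[1,r]$ has only two neighbors, $[1,r-1]\cup\{r+1\}$ and $\{n\}\cup[2,r]$, and they are not intervals. They have the common neighbor $\{n\}\cup[2,r-1]\cup\{r+1\}$, which is an interval only for $(r,n)=(2,4)$. So any path can be diverted around the intervals.
\end{proof}

\subsection{A frame over an arbitrary seed}\label{subsec.boundary}

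Here the columns of all minors are taken in increasing order. Put
\[
f_i=P_{[1,r-i]\cup[n+1-i,n]}\quad(0\le i\le r),\qquad
\phi_i=\theta^{[1,r-i]\cup[n+2-i,n]}\quad(1\le i\le r).
\]
The $f_i$ are distinct frozen variables of $A$. We have
\begin{equation}\label{eq.eval}
\phi_i(v_{r+1-i})=\pm f_{i-1}\,,\qquad \phi_i(v_{n+1-i})=\pm f_i\,,
\end{equation}
and $\phi_i(v_a)=0$ for $a\le r-i$. So~\eqref{eq.det} with $I=[1,r]$ gives
\begin{equation}\label{eq.detphi}
\det(\phi_1,\dots,\phi_r)=\pm f_1\cdots f_{r-1}\,.
\end{equation}
To obtain a frame, we have to remove these $r-1$ frozen factors.

By (F4), the rectangles seed of $A$ together with $\phi_1,\dots,\phi_r$ is the rectangles seed of $A_{r,n+1}$. There $f_1,\dots,f_{r-1}$ are mutable, and the only arrows at the $\phi$'s are $\phi_{i+1}\to f_i\to\phi_i$. Mutations at the mutable vertices of $A$ do not change these arrows. So for \emph{every} seed $t$ of $A$, the variables of $t$ and the $\phi_i$ form a seed of $A_{r,n+1}$. We call its quiver the \emph{extended quiver} of $t$. (It depends only on $t$, since a seed is determined by its variables~\cite{GSV}.) The exchange relation at $f_i$ says that
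\begin{equation}\label{eq.exch}
M_i\phi_i+N_i\phi_{i+1}\in f_i\,\cM\,,\qquad 1\le i\le r-1\,.
\end{equation}
Here $M_i=\prod_{f_i\to x}x$ and $N_i=\prod_{x\to f_i}x$, with $x$ running over the variables of $t$. These monomials are coprime and do not contain $f_i$.

\begin{lemma}\label{lm.colors}
For every seed $t$ there are $\be_1,\dots,\be_r\in\{0,1\}$ such that
\[
M_i=f_{i+1}^{\,\be_{i+1}}\bar M_i\,,\qquad N_i=f_{i-1}^{\,\be_i}\bar N_i\,,
\]
where $\bar M_i$ and $\bar N_i$ are monomials in the mutable variables of $t$.
\end{lemma}
\begin{proof}
Substitute $\xi=v_{r+1-i}$ in~\eqref{eq.exch}. By~\eqref{eq.eval}, $N_i$ divides $M_if_{i-1}$ in $R_t/(f_i)$. This is a polynomial ring in the remaining frozen variables over a Laurent polynomial ring. Hence the frozen part of $N_i$ divides $f_{i-1}$. Substituting $\xi=v_{n-i}$ shows in the same way that the frozen part of $M_i$ divides $f_{i+1}$. Take for $\be_i$ the number of arrows $f_{i-1}\to f_i$.
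\end{proof}

Call a position $i\in[1,r]$ \emph{white} if $\be_i=0$ and \emph{black} if $\be_i=1$. Define Laurent monomials $h_i$ by $h_1=1$ and $h_{i+1}/h_i=\bar N_i/\bar M_i$, and put $z_i=h_i\phi_i$. Let $i\le j$ be such that all positions strictly between them are black. Define
\begin{equation}\label{eq.zeta}
\zeta_{ij}=g_{i-1}\,g_j\sum_{l=i}^{j}\frac{z_l}{g_{l-1}\,g_l}\,,\qquad
\theta_{ij}=\frac{\zeta_{ij}}{\gcd(h_i,\dots,h_j)}\,,
\end{equation}
where $g_{i-1}=f_{i-1}^{\,\be_i}$, $g_l=f_l$ for $i\le l<j$, and $g_j=f_j^{\,\be_j}$. The $\gcd$ of Laurent monomials is formed by taking the smallest exponents. Note that $\theta_{ii}=\phi_i$ and $\theta_{i,i+1}=(M_i\phi_i+N_i\phi_{i+1})/f_i$.

\begin{lemma}\label{lm.regular}
$\theta_{ij}\in\cM$.
\end{lemma}
\begin{proof}
The expression is invariant and linear in $\xi$. Its only possible poles are along the irreducible hypersurfaces $f_l=0$, $i\le l<j$. Only the terms $l$ and $l+1$ have $f_l$ in the denominator. Since $g_{l-1}=f_{l-1}^{\,\be_l}$ and $g_{l+1}=f_{l+1}^{\,\be_{l+1}}$, they add up to a monomial with non-negative exponents times
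\[
\frac{M_l\phi_l+N_l\phi_{l+1}}{g_{l-1}\,f_l\,g_{l+1}}\,.
\]
By~\eqref{eq.exch} this has no pole along $f_l=0$.
\end{proof}

\begin{lemma}\label{lm.white}
Every seed has a white position.
\end{lemma}
\begin{proof}
Suppose that all positions are black. For $0\le i<j\le r$ put
\[
\omega_{ij}=-\omega_{ji}=\zeta_{i+1,j}=f_if_j\sum_{l=i+1}^j\frac{z_l}{f_{l-1}f_l}\,.
\]
Then $\omega_{ij}(v_a)\in R_t$ by Lemma~\ref{lm.regular}, and $f_k\omega_{ij}+f_i\omega_{jk}+f_j\omega_{ki}=0$ for distinct $i,j,k$. A third index $k$ exists because $r\ge2$. The ideal $(f_i,f_j)$ of $R_t$ is prime and does not contain $f_k$, so it contains $\omega_{ij}(v_a)$. Thus all $\omega_{ij}(v_a)$ lie in $\mathfrak m=(f_0,\dots,f_r)$.

The system $\omega_{01},\dots,\omega_{0r}$ is triangular in the $\phi_j$, with diagonal entries $f_0h_j/f_{j-1}$. By~\eqref{eq.detphi}, its determinant is $f_0^{\,r-1}$ times a unit of $R_t$. Now~\eqref{eq.det} gives $f_0^{\,r-1}P_I\in\mathfrak m^r$, and hence $P_I\in\mathfrak m$, for all $I$. So every element of $A$ is constant modulo $\mathfrak m$. This is false for a mutable variable of $t$.
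\end{proof}

Choose a white position $p$, the \emph{root}. The \emph{boundary frame} $\Theta(t,p)$ has one member for each $i\in[1,r]$, namely
\[
\begin{array}{lll}
\theta_{pp}&\text{for } i=p;\\
\theta_{qi}&\text{for } i>p,&\text{where $q$ is the last white position before $i$;}\\
\theta_{iq}&\text{for } i<p,&\text{where $q$ is the first white position after $i$.}
\end{array}
\]

\begin{proposition}\label{pr.frame}
$\Theta(t,p)$ is a frame over $t$.
\end{proposition}
\begin{proof}
Order the positions by their distance from $p$. Then $\Theta(t,p)$ is triangular in the $\phi_i$. Up to Laurent monomials in the mutable variables, the diagonal entries are $1$ for $i=p$, $1/f_{i-1}$ for $i>p$, and $1/f_i$ for $i<p$. Their product cancels~\eqref{eq.detphi}. So the determinant is, up to sign, a Laurent monomial in the mutable variables. It lies in $A$, so it is also Laurent in each adjacent seed. Hence its exponents are non-negative.
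\end{proof}

\begin{example}
Let $r=3$, $(\be_1,\be_2,\be_3)=(0,1,0)$ and $p=1$. Up to the normalization in~\eqref{eq.zeta}, the boundary frame is
\[
z_1\,,\qquad \frac{f_2z_1+z_2}{f_1}\,,\qquad \frac{f_2z_1+z_2+f_1z_3}{f_1f_2}\,.
\]
\end{example}

Boundary frames have their own mutations. Let $p<q$ be consecutive white positions. The frame $\Theta(t,q)$ is obtained from $\Theta(t,p)$ by replacing $\theta_{pj}$ with $\theta_{j+1,q}$ for $p\le j<q$. Both frames contain $\theta_{pq}$, and by~\eqref{eq.zeta}
\begin{equation}\label{eq.root}
\zeta_{pj}+\zeta_{j+1,q}=f_j\,\zeta_{pq}\,.
\end{equation}
So each single replacement is a three-term exchange which takes a frame to a frame. We call it a \emph{boundary odd mutation}.

If $t'$ is a mutation of $t$, the passage from $\Theta(t,p)$ to $\Theta(t',p')$ is an \emph{even mutation of the second kind}. Its formula is read off the extended quiver: mutate the quiver, write both frames through the $\phi_i$ by~\eqref{eq.zeta}, and eliminate the $\phi_i$. By Proposition~\ref{pr.laurent}, the transition matrix has entries in $R_t$ and its inverse has entries in $R_{t'}$. So all frozen denominators cancel.

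\begin{example}\label{ex.24}
Let $(r,n)=(2,4)$. Then $(f_0,f_1,f_2)=(P_{12},P_{14},P_{34})$ and $(\phi_1,\phi_2)=(\theta^1,\theta^4)$. In the two seeds, \eqref{eq.exch} reads
\[
P_{34}\theta^1+P_{13}\theta^4=P_{14}\theta^3\,,\qquad P_{24}\theta^1+P_{12}\theta^4=P_{14}\theta^2\,.
\]
The boundary frames are the marked frames $(\theta^1,\theta^3)$ and $(\theta^2,\theta^4)$. The even mutation of the second kind between them is the mutation found in~\cite{SV}.
\end{example}

\begin{remark}
Formula~\eqref{eq.zeta} has the shape of the Ptolemy expansion in a fan triangulation. We were led to it by Klyachko's splitting of equivariant bundles on affine toric varieties~\cite{Kl}, since the relations~\eqref{eq.exch} can be made homogeneous for the torus of any seed. Lemma~\ref{lm.colors} is what one expects from the categorification of Jensen--King--Su~\cite{JKS}. Neither theory is used in the proofs.
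\end{remark}

\subsection{The exchange graph}

The vertices of the \emph{exchange graph} are the following frames, each taken with its seed: the marked frames, the frames obtained from them by Pl\"ucker odd mutations, the boundary frames, and the frames met while changing the root. The edges are the two kinds of even mutation and the two kinds of odd mutation. By a \emph{rescaling} we mean multiplication of one member of a frame by a mutable variable, or the inverse operation.

\begin{theorem}[``super cluster structure for $r$-planes in $n|m$-space'']\label{thm.alg}
Let $2\le r\le n-2$ and $m\ge1$.
\begin{enumerate}
\item The exchange graph is connected. Every seed of $G_r(n)$ lifts to a vertex, and every classical mutation lifts to an edge.
\item All $P_I$ and all $\theta^K(\xi^\mu)$ occur in super clusters. The variables of all super clusters generate the same subalgebra of $\cO$ as these Pl\"ucker coordinates.
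\item Each super cluster has $r(n-r)+1\,|\,rm$ independent variables. A rational function lies in $\cO$ if and only if, in every super cluster, it is a polynomial in the odd and frozen variables and a Laurent polynomial in the mutable even variables.
\item No mutation divides by a frozen variable. Pl\"ucker odd mutations and even mutations of the first kind divide by one mutable variable. Every other mutation is a composition of rescalings and of transformations which, in either direction, divide only by a power of one mutable variable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The lifting claims follow from Lemma~\ref{lm.white} and Proposition~\ref{pr.frame}. By construction, all boundary frames lie in one component. For $n=4$, Example~\ref{ex.24} finishes the proof. Let $n\ge5$.

The marked frames also lie in one component. By (F3), this is so for a fixed mark. Let $I=Ka$ and $I'=Kb$ be mutable. The $r$-subsets of $Kab$ are weakly separated, so they lie in a Pl\"ucker seed. In that seed, for each $k\in K$, exchange $\theta^{I\sm k}$ for $\theta^{I'\sm k}$ with the help of $\theta^K$. The divisors are $I$ and $I'$, and $\Theta_I$ becomes $\Theta_{I'}$. Now apply Lemma~\ref{lm.steps}.

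It remains to join one boundary frame to one marked frame. Take the rectangles seed. Let $\rho_0=1$, and let $\rho_i$ be the minor $(i,n-r-1)$. By (F4), only position $1$ is white, $\bar M_i=\rho_{i-1}$, and $\bar N_i=\rho_i$. So $h_i=\rho_{i-1}$, and~\eqref{eq.zeta} gives
\[
\theta_{11}=\phi_1\,,\qquad f_j\,\theta_{1,j+1}=f_{j+1}\,\theta_{1j}+\rho_j\,\phi_{j+1}\,.
\]
Compare this with~\eqref{eq.three} for $S=[1,r-j-1]\cup[n+1-j,n-1]$ and $(a,b,c)=(r-j,n-j,n)$. By induction,
\[
\theta_{1j}=\theta^{[1,r-j]\cup[n+1-j,n-1]}\,,\qquad 1\le j\le r\,.
\]
These sets form the family $F_{n-1}$ of Lemma~\ref{lm.ladder} for $I=[1,r-1]\cup\{r+1\}$ and $\al=[1,n]$. The minor $P_I$ is mutable. For $\gamma\subset[1,n-1]$, the set $I_\gamma$ is the union of an initial segment of $[1,n]$ and an interval, so it labels a variable of the rectangles seed. Hence Lemma~\ref{lm.ladder} joins the boundary frame to $\Theta_I$ by Pl\"ucker odd mutations.

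(2) Every $K$ is contained in $n-r+1\ge3$ sets $I$, of which at most two are cyclic intervals. So $\theta^K$ belongs to a marked frame. All even variables lie in $A$ and all frames lie in $\cM$, which gives the second claim.

(3) The count and the ``only if'' part follow from Proposition~\ref{pr.laurent}. Conversely, expand a function with the stated property in the entries of the $\xi^\mu$. For every Pl\"ucker seed, the denominators of the coefficients are products of mutable minors of that seed. Minors are irreducible, and no mutable minor lies in all Pl\"ucker seeds. So the function is an invariant polynomial.

(4) Only the last claim needs proof. A boundary odd mutation has the form $M'\theta'=M''\theta''-M\theta$, where $M,M'$ are monomials in the mutable variables and $M''$ is a monomial. Rescale $\theta$ to $M\theta$, pass to $M'\theta'$ without any division, and rescale to $\theta'$.

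Consider an even mutation of the second kind at a variable $x_k$, from $t$ to $t'$, with transition matrix $T$. By the previous paragraph we may choose the roots as we like. Let $x\ne x_k$ be mutable. The order of vanishing along $x=0$ is the same in $t$ and in $t'$. It suffices to multiply the rows and columns of $T$ by powers of $x$ so that all entries have order $\ge0$ and $\det T$ has order $0$. Doing this for all $x$ amounts to rescalings of the two frames, and it leaves only $x_k$ in the denominators of $T$ and only $x_k'$ in those of $T^{-1}$.

Such a multiplication is possible for an invertible block triangular matrix if it is possible for the diagonal blocks, since the orders of the other entries can then be made as large as we wish. If some position is white in both seeds, take it as the root of both. Then $T$ is triangular and we are done.

Otherwise let $p$ be white in $t$ and $q$ be white in $t'$. The mutation raises $\be_p$ by one and lowers $\be_q$ by one. So the extended quiver of $t$ has single arrows
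\[
f_{p-1}\to x_k\to f_p\,,\qquad f_q\to x_k\to f_{q-1}\,.
\]
The mutation then changes the number of arrows between $f_{p-1}$ and $f_{q-1}$. By Lemma~\ref{lm.colors}, $|p-q|=1$. Interchanging $t$ and $t'$ if necessary, let $q=p+1$. With these roots $T$ is block triangular, with one $2\times2$ block and otherwise $1\times1$ blocks.

Put $z=M_p\phi_p$ and $z'=N_p\phi_{p+1}$. By the rule of $Y$-seed mutation~\cite{FZ4}, the ratio $z/z'$ is multiplied by $1+y$, where $y$ is the ratio of the outgoing to the incoming monomial at $x_k$. Up to scalar factors, the two relevant members of the frames are therefore $(z,\,z+z')$ and $(z',\,(1+y)z+z')$. So, up to factors in its rows and columns, the block is
\[
\begin{pmatrix}-1&1\\ y&1\end{pmatrix}.
\]
The order of $1+y$ is the smaller of the orders of $1$ and $y$. Thus the order of the determinant of the block is the smaller of the orders of its two terms. Make both entries of that term of order $0$. The orders of the other two entries then have a non-negative sum, and the remaining freedom makes both non-negative.
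\end{proof}

\section{Super cluster structure. General case: $r|s$-planes in $n|m$-space}\label{sec.gen}

\subsection{Marked super clusters}

Now $0\le r\le n$ and $0\le s\le m$ are arbitrary, with $r+s>0$. The underlying variety is $G_r(n)\times G_s(m)$, and its seeds are pairs $(t_0,t_1)$. For each of the two factors we fix which variables are called \emph{invertible}. There are two options:
\begin{itemize}
\item all cluster variables and all frozen variables;
\item only the mutable variables. This option is allowed for a factor $G_k(l)$ with $2\le k\le l-2$ and $l\ge5$.
\end{itemize}
A set $I$ or $J$ is \emph{admissible} if its minor is invertible. Let $X\subset\widehat G$ be the open part where the invertible frozen variables do not vanish. Let $X(t_0,t_1)\subset X$ be the open part where all invertible variables of $t_0$ and $t_1$ do not vanish.

Suppose that $P_I\in t_0$ and $P_J\in t_1$ are invertible. The \emph{marked super cluster} $\Sigma(t_0,I;t_1,J)$ consists of the even variables
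\[
x^J\quad(x\in t_0),\qquad y^{*I}\quad(y\in t_1),
\]
and the odd variables
\[
u^{(I\sm a)\nu|J}\quad(a\in I,\ \nu\notin J),\qquad u^{*I|(J\sm\mu)b}\quad(\mu\in J,\ b\notin I).
\]
A variable $x^J$ or $y^{*I}$ is invertible if $x$ or $y$ is. Whenever both $I$ and $J$ are admissible, we count $u^{I|J}$ and its inverse $u^{*I|J}$ as one variable. The number of variables is then $\dim\widehat G$. For a set $\Sigma$ of such variables, let $\cL(\Sigma)$ be the algebra generated by them and by the inverses of the invertible ones.

\begin{proposition}\label{pr.chart}
For $\Sigma=\Sigma(t_0,I;t_1,J)$, the variables are independent, and $\cL(\Sigma)$ is the algebra of all regular functions on $X(t_0,t_1)$.
\end{proposition}
\begin{proof}
On the part of $\widehat G$ where $U^{I|J}$ is invertible, coordinates are given by $\Delta=u^{I|J}$ and the non-constant entries of $W=(U^{I|J})^{-1}U$. The $u^{I'|J}$ are $\Delta$ times the maximal minors of $W_{00}$. The $u^{*I|J'}$ are $\Delta^{-1}$ times the maximal minors of $W_{11}$. The odd variables of $\Sigma$ are $\pm\Delta^{\pm1}$ times the odd coordinates. So the algebra of functions on this part is the exterior algebra on the odd variables of $\Sigma$ over
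\begin{equation}\label{eq.affine}
(A_{r,n}\otimes A_{s,m})/(P_I\otimes P_J-1)\,,
\end{equation}
embedded by $x\otimes y\mapsto x^Jy^{*I}$. Localize and apply (F1).
\end{proof}

\subsection{Mutations}

An \emph{even mutation} of a marked super cluster is the classical mutation of $t_0$ or $t_1$ at an unmarked variable. The classical exchange relation holds exactly, because $x\mapsto x^J$ and $y\mapsto y^{*I}$ are homomorphisms.

Each of the remaining mutations keeps $(t_0,t_1)$ and exchanges one variable by one of the relations \eqref{eq.R1}--\eqref{eq.R4}. All other variables of the relation must be present in the cluster.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l|l}
\text{type}&\text{relation}&\text{exchange}&\text{required to be invertible}\\ \hline
\text{odd}&\eqref{eq.R1}&u^{Sb\nu|J}\leftrightarrow u^{Sc\nu|J}&u^{Sab|J},\ u^{Sac|J}\\
\text{odd}&\eqref{eq.R2}&u^{*a|c}\leftrightarrow u^{*b|c}&u^{a|\mu},\ u^{b|\mu}\\
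\text{odd}&\eqref{eq.R3}&u^{*a|b}\leftrightarrow u^{*b|a}&u^{a|\mu},\ u^{b|\mu}\\
\text{mixed}&\eqref{eq.R4}&u^{b|\mu}\leftrightarrow u^{b|\nu}&u^{a|\mu},\ u^{a|\nu}\\
\text{mixed}&\eqref{eq.R4}&u^{a|\nu}\leftrightarrow u^{b|\nu}&\text{all four even variables}
\end{array}
\]
The dual exchanges are allowed as well. For the last line, note that $(u^{\nu|\mu}u^{*a|b})^2=0$, so~\eqref{eq.R4} is formally equivalent to
\begin{equation}\label{eq.R4lin}
u^{b|\mu}u^{*b|\nu}=u^{a|\mu}u^{*a|\nu}+u^{a|\mu}u^{*b|\mu}\,u^{\nu|\mu}u^{*a|b}\,,
\end{equation}
which is linear in $u^{*a|\nu}$ and $u^{*b|\nu}$.

A \emph{super cluster} over $(t_0,t_1)$ is a set of variables obtained from a marked one by odd and mixed mutations. In each such mutation, the new variable is the old one times an invertible monomial, plus a nilpotent term, and neither the monomial nor that term involves the old variable. Hence the variables remain independent and $\cL(\Sigma)$ does not change.

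\begin{example}[$1|1$-planes in $2|2$-space]
Let the columns be $a,b,\mu,\nu$. A mixed mutation followed by the dual of~\eqref{eq.R3} gives
\[
(u^{a|\mu},u^{a|\nu},u^{b|\mu}\,|\,u^{\nu|\mu},u^{*a|b})\ \longrightarrow\
(u^{a|\mu},u^{a|\nu},u^{b|\nu}\,|\,u^{\mu|\nu},u^{*a|b})\,.
\]
This moves the mark from $a|\mu$ to $a|\nu$.
\end{example}

\subsection{Moving a mark}

In general, moving the mark $J$ changes all the variables $x^J$. Relation~\eqref{eq.R4} can change one of them only when two particular odd variables are at hand. Lemma~\ref{lm.ladder} will supply them.

\begin{proposition}\label{pr.pivot}
Let $I$, $J=H\mu$ and $J'=H\nu$ be admissible, where $\nu=\mu\pm1$ modulo $m$. There are Pl\"ucker seeds $t_0,t_1$ such that $\Sigma(t_0,I;t_1,J)$ and $\Sigma(t_0,I;t_1,J')$ are joined by odd and mixed mutations.
\end{proposition}
\begin{proof}
Take $t_0=t(I)$. Take for $t_1$ a Pl\"ucker seed containing all sets $H\la$, $\la\notin H$, and all sets $(H\sm\kappa)\mu\nu$, $\kappa\in H$. It exists by (F2). Indeed, two of these sets either differ in one element, or have the differences $\{\kappa,\la\}$ and $\{\mu,\nu\}$, which do not cross because $\mu$ and $\nu$ are neighbors.

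For a reduced or empty arc $\al$, write $p_\al=u^{I_\al|J}$ and $q_\al=u^{I_\al|J'}$. The initial cluster contains all $p_\al$. It also contains $q_\varnothing$, the inverse of $u^{*I|J'}$. By $(*)$, every set $I_{\al^-}$ is admissible.

\emph{Step 1: preparing the odd variables.} Let $\al=[a,b]$ be reduced, with $I_{\al^-}=Ka$ and $I_\al=Kb$. Suppose that a cluster has the initial odd variables and contains $p_\gamma$ for all $\gamma$ shorter than $\al$. We claim that both $u^{K\nu|J}$ and $u^{*Ka|Hb}$ can be brought into it by odd mutations whose coefficients involve only these $p_\gamma$.

For $u^{K\nu|J}$, apply Lemma~\ref{lm.ladder} and relation~\eqref{eq.R1} to the family $u^{(I\sm k)\nu|J}$, $k\in I$. All divisors are admissible.

For $u^{*Ka|Hb}$, use the family $u^{*I|Hk}$, $k\notin I$. For an $(r+1)$-set $L=I'\cup\{k\}$ put $\eta^L=(u^{I'|J})^2u^{*I'|Hk}$. (Antisymmetric odd variables of this sort are used in~\cite{Sh} for $G_{r|1}(n|1)$.) By~\eqref{eq.R3}, $\eta^L$ depends only on $L$, up to sign. We say that $u^{*I'|Hk}$ represents $L$ with base $I'$. The mutation~\eqref{eq.R3} changes one admissible base to another. For any $(r-1)$-set $K'$ and distinct $i,j,k\notin K'$, relation~\eqref{eq.R2} reads
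\[
u^{K'j|J}\,\eta^{K'ik}=u^{K'k|J}\,\eta^{K'ij}+u^{K'i|J}\,\eta^{K'jk}\,.
\]
After taking complements of all index sets, this has the form~\eqref{eq.three}. The mutation~\eqref{eq.R2} exchanges $K'ik$ for $K'jk$, and the bases it uses are its two divisors $K'i$ and $K'j$.

Sorting the complement of $I$ on an arc with reversed orientation gives the complement of $I_\gamma$. So Lemma~\ref{lm.ladder}, applied to the complement of $I$ on the reversed circle, leads from the sets $I\cup\{k\}$ to a family containing $I_\al\cup I_{\al^-}=Kab$. Before each exchange we adjust the bases by~\eqref{eq.R3}, and at the end we give $Kab$ the base $Ka$. All bases used are admissible sets $I_\gamma$ with $\gamma$ shorter than $\al$. This proves the claim.

\emph{Step 2: the even variables.} After this preparation, \eqref{eq.R4} takes the form
\[
q_{\al^-}\,p_\al=p_{\al^-}\,q_\al+q_{\al^-}^2\,u^{K\nu|J}\,u^{*Ka|Hb}\,.
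\]
We can apply a mixed mutation and then undo the preparation, which did not use $p_\al$ or any $q_\gamma$. So, when $p_\al$ and all shorter $p_\gamma$ are present, we have two moves that preserve the odd variables:
\begin{itemize}
\item[(i)] if $q_{\al^-}$ is present, replace $p_\al$ by $q_\al$;
\item[(ii)] if $I_\al$ is admissible, replace $q_{\al^-}$ by $q_\al$, or conversely.
\end{itemize}
Treat the reduced arcs in order of decreasing length. For the current arc $\al$, consider the chain $\varnothing,\dots,(\al^-)^-,\al^-$. Its sets are admissible, and $p_\gamma$ is still present for every $\gamma$ shorter than $\al$. Use (ii) along the chain to turn $q_\varnothing$ into $q_{\al^-}$, apply (i), and use (ii) to return to $q_\varnothing$. The net effect is to replace $p_\al$ by $q_\al$. When all arcs have been treated, the even variables are those of $\Sigma(t_0,I;t_1,J')$.

\emph{Step 3: the odd variables.} For $b\notin I$ and $\kappa\in H$, exchange $u^{*I|(H\sm\kappa)\mu b}$ for $u^{*I|(H\sm\kappa)\nu b}$ by the dual of~\eqref{eq.R1}. The other variables of this relation are $u^{*I|Hb}$, $u^{*I|J}$, $u^{*I|J'}$ and $u^{*I|(H\sm\kappa)\mu\nu}$, and they are present.

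Now let $a\in I$, and omit $K=I\sm a$ and $H$ from the notation. For each $\la\notin H\mu\nu$, exchange $u^{\la|\mu}$ for $u^{\la|\nu}$ by the dual of~\eqref{eq.R2},
\[
u^{*a|\mu}u^{*a|\nu}u^{\la|\mu}=u^{*a|\mu}u^{*a|\la}u^{\nu|\mu}+(u^{*a|\nu})^2u^{\la|\nu}\,.
\]
Here $u^{*a|\la}=u^{*I|H\la}$ is present by the choice of $t_1$. Finally, exchange $u^{\nu|\mu}$ for $u^{\mu|\nu}$ by the dual of~\eqref{eq.R3}. The result is $\Sigma(t_0,I;t_1,J')$.
\end{proof}

\subsection{The exchange graph. Application to super Pl\"ucker relations}

\begin{theorem}[``super cluster structure for $r|s$-planes in $n|m$-space'']\label{thm.gen}
For each choice of the invertible variables, the following holds.
\begin{enumerate}
\item Any two super clusters are joined by even, odd and mixed mutations.
\item Every super Pl\"ucker coordinate $u^{\dots|J}$ with $J$ admissible, and every $u^{*I|\dots}$ with $I$ admissible, belongs to a super cluster.
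\item The variables of a super cluster $\Sigma$ over $(t_0,t_1)$ are independent, their number is $\dim\widehat G$, and $\cL(\Sigma)$ is the algebra of regular functions on $X(t_0,t_1)$.
\item These charts cover $X$ up to codimension two, and $\bigcap_\Sigma\cL(\Sigma)$ is the algebra $\cO(X)$ of regular functions on $X$.
\item Suppose that all variables are invertible. Then all super Pl\"ucker coordinates occur, and every seed and every mutation of $G_r(n)\times G_s(m)$ is lifted. The algebra $\cO(X)$ is generated by the variables of the super clusters marked by $[1,r]$ and $[1,s]$, together with the inverses of their frozen variables.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By (F3), marked super clusters with the same marks are joined by even mutations. By Proposition~\ref{pr.pivot} and its dual, either mark can be moved by a step between admissible sets. Such steps connect all admissible sets; for the second option this is Lemma~\ref{lm.steps}.

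(2) Every $P_I$ lies in a Pl\"ucker seed, and every Pl\"ucker seed has an admissible mark. Every $K$ is contained in an admissible $I$, as in the proof of Theorem~\ref{thm.alg}. So the $u^{\dots|J}$ occur in marked super clusters over Pl\"ucker seeds. The other claim is dual.

(3) This is Proposition~\ref{pr.chart}, since odd and mixed mutations preserve $\cL(\Sigma)$ and independence.

(4) For a pair of Pl\"ucker seeds, the complement of the chart in $X$ is a union of irreducible divisors given by mutable minors. By (F2), each of them meets another such chart. Locally, functions on $X$ form an exterior algebra over the functions on a smooth variety, so they extend across codimension two.

(5) The marks $[1,r]$ and $[1,s]$ are frozen, so they are available in all seeds. For these marks, $\cO(X)$ is the exterior algebra over~\eqref{eq.affine} with the frozen variables inverted. By (F1), $A_{r,n}$ and $A_{s,m}$ are generated by their cluster and frozen variables.
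\end{proof}

\begin{corollary}[``short relations suffice'']\label{cor.sft}
All algebraic relations between the super Pl\"ucker coordinates of $G_{r|s}(n|m)$ follow from their antisymmetry, the relations $u^{I|J}u^{*I|J}=1$, the classical three-term Pl\"ucker relations for the $u^{I|J}$ with $J$ fixed, the relations \eqref{eq.R1}--\eqref{eq.R4}, and the duals of these.
\end{corollary}
\begin{proof}
Let $\cB$ be the supercommutative algebra with these generators and relations. Take all variables invertible, and fix a marked super cluster $\Sigma$ over a pair of Pl\"ucker seeds. Its variables are independent, so there is a homomorphism $\cL(\Sigma)\to\cB$. Let $\cL'$ be the localization of $\cL(\Sigma)$ at the even elements that become invertible in $\cB$. The image of $\cL'$ in $\cB$ contains the inverse of each of its even elements that is invertible in $\cB$.

By the second half of (F3) and the proof of Theorem~\ref{thm.gen}, every generator is reached from $\Sigma$ by mutations that use only the listed relations. By induction along these mutations, $\cL'\to\cB$ is onto. The inverted elements are not nilpotent, so they are not zero divisors in $\cL(\Sigma)$. Hence the composition of $\cL'\to\cB$ with the map from $\cB$ to rational functions on $\widehat G$ is injective. So the latter map is injective.
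\end{proof}

By the first fundamental theorem of~\cite{RFL}, the algebra presented here is the algebra of $\SL(r|s)$-invariants on the matrices $U$ for which all maximal minors of $U_{00}$ and $U_{11}$ are invertible.

\section{Discussion. Comparison with earlier constructions}\label{sec.disc}

\subsection{The case of $2$-planes}

For $r=2$, every frame in our exchange graph consists of the two ends of a diagonal. For boundary frames this is seen from $P_{cn}\theta^1+P_{1c}\theta^n=P_{1n}\theta^c$, where $1,c,n$ is a triangle of the triangulation. So for $m=1$ our super clusters are exactly the decorated triangulations of~\cite{SV,Sh}, and the odd mutations are the same. The even mutation of those papers flips the marked diagonal. For $n=4$ it is Example~\ref{ex.24}. For $n\ge5$ it is the composition of three of our mutations: move the mark to a side of the quadrilateral that is a diagonal of the polygon, flip, and move the mark to the new diagonal.

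Theorem~\ref{thm.alg} also explains the distinction drawn in~\cite{SV} between essential and inessential Pl\"ucker coordinates. The essential ones generate the algebra of cluster variables. All components of the $r$-vector together generate the analog of the upper cluster algebra.

\subsection{What remains open}

When its even variables are invertible, relation~\eqref{eq.R4} says that the ratio $u^{a|\mu}u^{b|\nu}/(u^{a|\nu}u^{b|\mu})$ equals $1$ plus a monomial times a product of two odd variables. Factors of this shape occur in the exchange relations of Ovsienko and Shapiro~\cite{OvS}. Here they appear together with mutations of the odd variables themselves.

We have not proposed an axiomatic definition of super cluster algebras. The structures above are examples, in all dimensions, that such a definition should cover. We also do not know an analog of the boundary frames for $0<s<m$. It would lift the seeds without mutable Pl\"ucker coordinates in the general case too, with the frozen variables not inverted.

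\end{document}
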